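\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Cauchy data and rigidity of the ellipse]{Concentration of Cauchy data and spectral rigidity of the ellipse without WKB analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hezari and Zelditch proved that each invariant curve of the billiard map of an ellipse carries a quantum limit of the Cauchy data of Dirichlet, resp.\ Neumann, eigenfunctions. We give a short proof, in which Parseval's identity for a truncated plane wave replaces the asymptotic theory of the Mathieu equations. We also prove their application, the infinitesimal spectral rigidity of the ellipse among smooth domains with $\Z_2\times\Z_2$ symmetry.
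\end{abstract}

\maketitle
\refstepcounter{section}

This note concerns the boundary values of high frequency eigenfunctions of an ellipse $E\subset\R^2$. In \cite{HeZ22}, Hezari and Zelditch show that these can concentrate on any prescribed invariant curve of the billiard map, and from this they recover the rigidity theorem of \cite{HeZ12}. The main difficulty is to produce separable eigenfunctions whose separation constants approach a prescribed value. They do so by solving a coupled pair of Bohr--Sommerfeld conditions. We observe that there is no need to locate any eigenvalue. If a value were not approached, an explicit second order differential operator would satisfy an elliptic estimate inside $E$, and the function $\chi(x,y)e^{i\tau y}$ violates that estimate.

We first fix notation. Let $E=\{x^2/a^2+y^2/b^2\le 1\}$ with $0<b<a$, and put $c=\sqrt{a^2-b^2}$. Elliptical coordinates are given by
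\begin{equation}\label{COORD}
(x,y)=(c\cosh\rho\cos\vartheta,\ c\sinh\rho\sin\vartheta),\qquad \vartheta\in\R/2\pi\Z .
\end{equation}
The boundary is $\{\rho=R\}$, where $\cosh R=a/c$. Its arclength and inward normal derivative are
$$ds=\kappa\,d\vartheta,\qquad \partial_n=-\kappa^{-1}\partial_\rho,\qquad\text{where }\ \kappa(\vartheta)=\sqrt{a^2-c^2\cos^2\vartheta}.$$
If $-\Delta\phi_j=\lambda_j^2\phi_j$ with $\lambda_j>0$, we write $\hbar_j=\lambda_j^{-1}$. The Cauchy data of $\phi_j$ is $u_j^b=\hbar_j\partial_n\phi_j|_{\partial E}$ for the Dirichlet problem and $u_j^b=\phi_j|_{\partial E}$ for the Neumann problem.

\subsection{Statement of results}
Let $p$ be the variable dual to $\vartheta$ on $T^*\partial E$, and let
$$I=p^2/c^2+\cos^2\vartheta .$$
The billiard map acts on $B^*\partial E=\{I\le a^2/c^2\}$. Its invariant curves are the levels $\{I=\alpha\}$, with $\alpha$ in the \emph{action interval} $[0,a^2/c^2]$. We write $\mu_\alpha$ for the Leray measure $|d\vartheta\wedge dp/dI|$ of the level, normalized to have mass one. At the critical values $\alpha=0,1$, where this definition degenerates, $\mu_\alpha$ is the weak limit from nearby levels (see Section \ref{CLASSICAL}). The following is Theorem 1 of \cite{HeZ22}.

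\begin{theo}\label{LOCAL}
Fix either boundary condition and any $\alpha\in[0,a^2/c^2]$. There are eigenfunctions $\phi_j=F_j(\rho)G_j(\vartheta)$ of $E$, with $\lambda_j\to\infty$, such that for every semiclassical pseudodifferential operator $A_\hbar$ of order zero on $\partial E$, with principal symbol $\sigma_A$,
$$
\frac{\langle A_{\hbar_j}u_j^b,u_j^b\rangle_{L^2(ds)}}{\langle u_j^b,u_j^b\rangle_{L^2(ds)}}
\longrightarrow
\frac{\int_{I=\alpha}\sigma_A\,d\nu_\alpha}{\int_{I=\alpha}d\nu_\alpha},
\qquad
d\nu_\alpha=\begin{cases}\kappa^{-1}\,d\mu_\alpha,&\text{Dirichlet},\\ \kappa\,d\mu_\alpha,&\text{Neumann}.\end{cases}
$$
\end{theo}

\subsection{Spectral rigidity}
Consider domains $\Omega_t$ with
$$\partial\Omega_t=\{q+r_t(q)n_q:\ q\in\partial E\},\qquad r\in C^1([0,t_0],C^\infty(\partial E)),\quad r_0=0,$$
and put $\dot r=\partial_t r_t|_{t=0}$. The deformation is \emph{isospectral} if the eigenvalues of $\Omega_t$ and their multiplicities do not depend on $t$. It is \emph{symmetric} if each $r_t$ is even in $x$ and in $y$.

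\begin{theo}[\cite{HeZ12,HeZ22}]\label{RIGID}
Every symmetric deformation of $E$ that is isospectral for the Dirichlet problem, or for the Neumann problem, has $\dot r=0$.
\end{theo}

\begin{cor}\label{FLAT}
Such a deformation is flat at $t=0$: if $r_t=t^kg+o(t^k)$ in $C^1(\partial E)$, with $k\ge1$ and $g\in C^\infty(\partial E)$, then $g=0$.
\end{cor}

\subsection{Related results}
The proof of Theorem \ref{LOCAL} in \cite{HeZ22} uses the characteristic curves of the two Mathieu equations and a theorem of Neves \cite{Ne} on their intersections. It then uses eight Bohr--Sommerfeld conditions, the monotonicity of a ratio of actions \cite{KR60}, and a fixed point argument. Proposition \ref{DENSE} replaces all of these, and it treats both boundary conditions and all levels at once. The longer route also gives asymptotics of the eigenvalues in terms of quantum numbers. Those are not needed for the theorems above, and we do not recover them.

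The ingredients of our argument are known in other settings. The operator $K$ of Section \ref{QUANTUM} is the classical symmetry operator of elliptical coordinates \cite[Chapter 1]{Mi}. Its compatibility with the boundary condition is discussed in \cite{vZR}; we avoid questions of domain by diagonalizing it on one eigenspace at a time. Proposition \ref{DENSE} is an instance of the principle that the joint spectrum of commuting operators fills out the range of their symbols. For manifolds without boundary, see Colin de Verdi\`ere \cite{CdV} and Pelayo--V\~u Ng\d{o}c \cite{PV}. Our contribution is to notice that on the ellipse this principle can be checked by hand, away from the boundary, and that it suffices for Theorem \ref{LOCAL}.

For the remaining steps we follow the plan of \cite{HeZ22}. The limit measure is identified by its invariance, and we add the use of parity to handle disconnected and critical levels. Rigidity then follows from Hadamard's formula and a moment argument of the kind used by Guillemin--Melrose \cite{GM}. Multiple eigenvalues must be allowed for, although a generic ellipse has none \cite{HJ}; we treat them by compactness instead of differentiating spectral projections. Other proofs of rigidity use the wave trace \cite{HeZ12} or KAM quasimodes \cite{PT}.

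We assume only the basic spectral theory of the Laplacian on a smooth bounded domain and the textbook semiclassical facts listed in Section \ref{QL}.

\section{Classical billiard dynamics}\label{CLASSICAL}

The Hamiltonian flow of $I$ is $\dot\vartheta=2p/c^2$, $\dot p=\sin2\vartheta$. On a regular level the Leray measure is the time measure of this flow. Thus $\mu_\alpha$ is a constant multiple of
\begin{equation}\label{LERAY}
(\alpha-\cos^2\vartheta)^{-1/2}\,|d\vartheta|\quad\text{on the branches}\quad p=\pm c\sqrt{\alpha-\cos^2\vartheta}.
\end{equation}
For the critical levels we set
$$\mu_0=\tfrac12\big(\delta_{(\pi/2,0)}+\delta_{(-\pi/2,0)}\big),\qquad \mu_1=\tfrac12\big(\delta_{(0,0)}+\delta_{(\pi,0)}\big).$$
The two reflections of $E$ act on $T^*\partial E$ by $S_1(\vartheta,p)=(-\vartheta,-p)$ and $S_2(\vartheta,p)=(\pi-\vartheta,-p)$.

\begin{lem}\label{UNIQUE}
For each $\alpha\ge0$, the measure $\mu_\alpha$ is the only probability measure on $\{I=\alpha\}$ invariant under $S_1$, $S_2$ and the flow of $I$.
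\end{lem}

\begin{proof}
Clearly $\mu_\alpha$ is invariant. On a nonconstant orbit, any invariant measure is a multiple of the time measure. If $\alpha\ne0,1$, the level consists of two periodic orbits, and if $\alpha=0$ of two points. In both cases $S_1$ exchanges the two, so each has mass $\frac12$. The level $\alpha=1$ is $\{p=\pm c\sin\vartheta\}$. It consists of two fixed points, exchanged by $S_2$, and four nonperiodic orbits. These four have infinite time measure, so they carry no mass.
\end{proof}

Any weak limit of $\mu_{\alpha'}$ as $\alpha'\to\alpha$ has the properties in the lemma. Hence $\alpha\mapsto\mu_\alpha$ is weakly continuous, and $\mu_0,\mu_1$ are the limits mentioned in the introduction.

\section{Quantum elliptical billiard}\label{QUANTUM}

This section is a derivation of the classical separation of variables in the form that we need. Put
$$L=x\partial_y-y\partial_x,\qquad K=-c^{-2}L^2-\partial_x^2 .$$
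The operator $K$ is formally self-adjoint, and it commutes with $\Delta$ and with both reflections. From \eqref{COORD} we have $(x_{\vartheta\vartheta},y_{\vartheta\vartheta})=-(x,y)$ and
$$x_\vartheta^2=y^2+c^2\sin^2\vartheta,\qquad x_\vartheta y_\vartheta=-xy,\qquad y_\vartheta^2=x^2-c^2\cos^2\vartheta .$$
The chain rule gives $\partial_\vartheta^2=L^2+c^2\sin^2\vartheta\,\partial_x^2-c^2\cos^2\vartheta\,\partial_y^2$, that is,
\begin{equation}\label{KFORM}
K=-c^{-2}\partial_\vartheta^2-\cos^2\vartheta\,\Delta .
\end{equation}
We also introduce the angular operator $P_\hbar=-c^{-2}\hbar^2\partial_\vartheta^2+\cos^2\vartheta$, whose symbol is $I$.

\begin{lem}\label{BASIS}
For either boundary condition, $L^2(E)$ has an orthonormal basis of real eigenfunctions $\phi_j$, ordered by increasing eigenvalue, with
$$-\Delta\phi_j=\lambda_j^2\phi_j,\qquad K\phi_j=\alpha_j\lambda_j^2\phi_j,\qquad\alpha_j\in\R .$$
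If $\lambda_j>0$, then $\phi_j=F_j(\rho)G_j(\vartheta)$, where $G_j$ is real,
\begin{equation}\label{ANG}
P_{\hbar_j}G_j=\alpha_jG_j,\qquad \int_0^{2\pi}G_j^2\,d\vartheta=1,
\end{equation}
and $G_j$ is even or odd under each of $\vartheta\mapsto-\vartheta$ and $\vartheta\mapsto\pi-\vartheta$. Moreover $u_j^b$ is a nonzero constant multiple of $\kappa^{-1}G_j$ (Dirichlet) or of $G_j$ (Neumann).
\end{lem}

\begin{proof}
Let $V\subset C^\infty(E)$ be the real eigenspace of an eigenvalue $\lambda^2$. By \eqref{KFORM}, $K$ acts on $V$ as $-c^{-2}\partial_\vartheta^2+\lambda^2\cos^2\vartheta$. This preserves the vanishing of $\phi$, or of $\partial_\rho\phi$, at $\rho=R$. Since $K$ commutes with $\Delta$, we get $KV\subset V$.

The map \eqref{COORD} sends the cylinder $C=[-R,R]\times\R/2\pi\Z$ onto $E$, and is two-to-one except over the foci. Its Jacobian is $w=c^2(\cosh^2\rho-\cos^2\vartheta)$, and $w\Delta=\partial_\rho^2+\partial_\vartheta^2$. So $wK=-\cosh^2\rho\,\partial_\vartheta^2-\cos^2\vartheta\,\partial_\rho^2$. Integrating by parts, with the boundary condition at $\rho=\pm R$, we find
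$$\langle K\phi,\psi\rangle_{L^2(E)}=\frac12\int_C\big(\cosh^2\rho\;\phi_\vartheta\psi_\vartheta+\cos^2\vartheta\;\phi_\rho\psi_\rho\big)\,d\rho\,d\vartheta,\qquad\phi,\psi\in V.$$
Thus $K$ and the two reflections are commuting symmetric operators on the finite dimensional space $V$. Diagonalizing them together gives the basis. For the constant Neumann eigenfunction we take $\alpha_j=0$.

Let $\lambda_j>0$. By \eqref{KFORM}, all the slices $\phi_j(\rho,\cdot)$ solve $P_{\hbar_j}G=\alpha_jG$, and they have the same parity in $\vartheta$. The solutions of a given parity form a one dimensional space, so $\phi_j=F_jG_j$ with $G_j$ as stated. Finally, $F_j$ is a nonzero solution of $F''+c^2\lambda_j^2(\cosh^2\rho-\alpha_j)F=0$. Hence $F_j(R)$ and $F_j'(R)$ do not both vanish, which gives the last assertion.
\end{proof}

\section{Localization on invariant curves. Proof of Theorem \ref{LOCAL}}

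\subsection{The separation constants fill the action interval}

\begin{prop}\label{DENSE}
Every $\alpha\in[0,a^2/c^2]$ is the limit of a subsequence of $(\alpha_j)$.
\end{prop}

\begin{proof}
Otherwise there are $\epsilon>0$ and $J$ such that $|\alpha_j-\alpha|\ge\epsilon$ for all $j>J$. Let $T=K+\alpha\Delta$, and let $E^\circ$ be the interior of $E$. For $u\in C_c^\infty(E^\circ)$, integration by parts gives
$$\langle Tu,\phi_j\rangle=(\alpha_j-\alpha)\lambda_j^2\langle u,\phi_j\rangle,\qquad \langle\Delta u,\phi_j\rangle=-\lambda_j^2\langle u,\phi_j\rangle .$$
By Parseval's identity,
$$\epsilon^2\|\Delta u\|^2\le\|Tu\|^2+\epsilon^2\lambda_J^4\|u\|^2 .$$
Take $u=\chi e^{i\tau y}$ with $\chi\in C_c^\infty(E^\circ)$, divide by $\tau^4$, and let $\tau\to\infty$. The coefficient of $\partial_y^2$ in $T$ is $\alpha-x^2/c^2$, so we obtain
$$\epsilon\|\chi\|\le\|(\alpha-x^2/c^2)\chi\| .$$
Since $0\le c\sqrt\alpha\le a$, the open subset of $E^\circ$ where $|\alpha-x^2/c^2|<\epsilon/2$ is not empty. Any $\chi\ne0$ supported there gives a contradiction.
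\end{proof}

\subsection{Quantum limits of the Cauchy data}\label{QL}
We use the following facts about semiclassical operators on the circle \cite[Chapters 4, 5 and 14]{Zw}. Operators of order zero are bounded on $L^2$ uniformly in $\hbar$. Principal symbols are invariantly defined on the cotangent bundle and multiply under composition, and $\frac i\hbar[A,B]$ has principal symbol $\{\sigma_A,\sigma_B\}$. Finally, if $\hbar_j\to0$ and $(G_j)$ is bounded in $L^2$, there are a subsequence and a positive Radon measure $\mu$ (a defect measure) such that
\begin{equation}\label{DEFECT}
\langle B_{\hbar_j}G_j,G_j\rangle\to\int\sigma_B\,d\mu
\end{equation}
for all $B$ of order zero with compactly supported principal symbol. Unmarked inner products and norms in this subsection are those of $L^2(d\vartheta)$.

\begin{lem}\label{LIMIT}
Along any subsequence with $\alpha_j\to\alpha$, we have $\langle A_{\hbar_j}G_j,G_j\rangle\to\int\sigma_A\,d\mu_\alpha$ for every $A$ of order zero.
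\end{lem}

\begin{proof}
It suffices to prove this along every further subsequence that has a defect measure $\mu$. Let $B$ be the quantization of a compactly supported symbol. By \eqref{ANG}, at $\hbar=\hbar_j$,
$$\langle B(P-\alpha_j)G_j,G_j\rangle=0,\qquad\langle\tfrac i\hbar[P,B]G_j,G_j\rangle=0 .$$
In the limit, $\int\sigma_B(I-\alpha)\,d\mu=0$ and $\int\{I,\sigma_B\}\,d\mu=0$. So $\mu$ is supported on $\{I=\alpha\}$ and is invariant under the flow of $I$. The parities of $G_j$ make it invariant under $S_1$ and $S_2$.

Next, \eqref{ANG} gives $\|\hbar_jG_j'\|^2\le c^2\alpha_j$. Let $\Pi=\psi(\hbar D_\vartheta/M)$, where $\psi\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. Then $\|(1-\Pi)G_j\|\le c\sqrt{\alpha_j}/M$. Applying \eqref{DEFECT} to $A\Pi$ and letting $M\to\infty$ shows that \eqref{DEFECT} holds for every $A$ of order zero. Taking $A=1$ shows that $\mu$ has mass one, so $\mu=\mu_\alpha$ by Lemma \ref{UNIQUE}.
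\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}]
Take the subsequence given by Proposition \ref{DENSE}. Put $m=\kappa^{-1}$ in the Dirichlet case and $m=1$ in the Neumann case. By Lemmas \ref{BASIS} and \ref{LIMIT},
$$
\frac{\langle A_{\hbar_j}u_j^b,u_j^b\rangle_{L^2(ds)}}{\langle u_j^b,u_j^b\rangle_{L^2(ds)}}
=\frac{\langle m\kappa A_{\hbar_j}(mG_j),G_j\rangle}{\langle m^2\kappa\,G_j,G_j\rangle}
\longrightarrow\frac{\int\sigma_A\,m^2\kappa\,d\mu_\alpha}{\int m^2\kappa\,d\mu_\alpha},
$$
and $m^2\kappa\,d\mu_\alpha=d\nu_\alpha$ in both cases.
\end{proof}

\section{Hadamard's formula for an isospectral deformation}

The next lemma appears in \cite{HeZ22}. The proof below uses only that $r_t/t\to\dot r$ in $C^1(\partial E)$.

\begin{lem}\label{HAD}
If the deformation is isospectral, then every real eigenfunction $\phi$ of $E$, with eigenvalue $\lambda^2$ of any multiplicity, satisfies
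\begin{equation}\label{HADEQ}
\int_{\partial E}\big((\partial_n\phi)^2-(\partial_s\phi)^2+\lambda^2\phi^2\big)\,\dot r\,ds=0 .
\end{equation}
\end{lem}

\begin{proof}
Extend $r_tn$ to a vector field $X_t$ on $\R^2$ by making it constant along normals near $\partial E$ and multiplying by a fixed cutoff. Then $X_t/t\to X$ in $C^1$, where $X=\dot rn$ on $\partial E$. For small $t$, the map $\Phi_t=\mathrm{id}+X_t$ is a diffeomorphism taking $E$ to $\Omega_t$. Let $H$ be $H_0^1(E^\circ)$ (Dirichlet) or $H^1(E^\circ)$ (Neumann), and define a symmetric form on $H$ by
$$Q_t(u,v)=\int_E\big(D\Phi_t^{-\top}\nabla u\cdot D\Phi_t^{-\top}\nabla v-\lambda^2uv\big)\det D\Phi_t\,dx\,dy .$$
Its kernel is the pullback of the $\lambda^2$-eigenspace of $\Omega_t$, and so has constant dimension $d$. As $t\to0$, the forms $(Q_t-Q_0)/t$ converge in norm to the symmetric form $\dot Q$ with
$$\dot Q(u,u)=\int_E\big((|\nabla u|^2-\lambda^2u^2)\operatorname{div}X-2\,\nabla u\cdot(DX)\nabla u\big)\,dx\,dy .$$

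Choose a basis $u_{t,1},\dots,u_{t,d}$ of $\ker Q_t$ that is orthonormal in $L^2(E)$. It is bounded in $H$, because $Q_t(u_{t,i},u_{t,i})=0$. Along some sequence $t\to0$ it therefore converges weakly in $H$ and strongly in $L^2$. The limits $u_1,\dots,u_d$ are orthonormal and lie in $\ker Q_0$, so they span it. Now $Q_t(u_{t,i},\phi)=0=Q_0(u_{t,i},\phi)$. Subtracting, dividing by $t$ and passing to the limit gives $\dot Q(u_i,\phi)=0$ for all $i$. Hence $\dot Q(\phi,\phi)=0$.

Since $\Delta\phi=-\lambda^2\phi$, the integrand of $\dot Q(\phi,\phi)$ is the divergence of
$$(|\nabla\phi|^2-\lambda^2\phi^2)X-2(X\cdot\nabla\phi)\nabla\phi$$
(Rellich's identity). The outward flux of this field is the left side of \eqref{HADEQ}.
\end{proof}

\section{Proof of Theorem \ref{RIGID}}

Put $f=\dot r/\kappa$ and apply Lemma \ref{HAD} to $\phi_j$. In the Dirichlet case it says that $\int fG_j^2\,d\vartheta=0$. In the Neumann case we use the identity
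$$\hbar_j^2(G_j')^2=\tfrac12\hbar_j^2(G_j^2)''+c^2(\alpha_j-\cos^2\vartheta)G_j^2,$$
which follows from \eqref{ANG}, to obtain
$$0=\int f\big(\kappa^2G_j^2-\hbar_j^2(G_j')^2\big)\,d\vartheta=(a^2-c^2\alpha_j)\int fG_j^2\,d\vartheta-\frac{\hbar_j^2}{2}\int f''G_j^2\,d\vartheta .$$
Fix $\alpha\in(1,a^2/c^2)$ and choose a subsequence with $\alpha_j\to\alpha$. In both cases $\int fG_j^2\,d\vartheta\to0$. By Lemma \ref{LIMIT} and \eqref{LERAY},
$$0=\int_0^{2\pi}\frac{f\,d\vartheta}{\sqrt{1-\alpha^{-1}\cos^2\vartheta}}=\sum_{k=0}^\infty\binom{2k}{k}\frac{\alpha^{-k}}{4^k}\int_0^{2\pi}f\cos^{2k}\vartheta\,d\vartheta .$$
This power series in $\alpha^{-1}$ converges in the unit disc and vanishes on an interval, so all of its coefficients vanish. Thus $f$ is orthogonal to every polynomial in $\cos^2\vartheta$. By symmetry, $f$ is itself a continuous function of $\cos^2\vartheta$. The Weierstrass theorem gives $\int f^2\,d\vartheta=0$, and hence $\dot r=0$. \qed

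\begin{rema}
Here Lemma \ref{LIMIT} was used only for multiplication operators and $\alpha>1$, and that case needs no microlocal analysis. Let $v=\alpha-\cos^2\vartheta>0$. By \eqref{ANG}, the function $W=G_j^2$ satisfies
$$\tfrac12c^{-2}\hbar_j^2W'''+2(v+\alpha_j-\alpha)W'+v'W=0 .$$
Hence $\int(2vg'+v'g)G_j^2\,d\vartheta\to0$ for every smooth periodic $g$. Given a smooth $f$, let $\bar f=\int fv^{-1/2}d\vartheta\big/\int v^{-1/2}d\vartheta$. Since $2vg'+v'g=2\sqrt v\,(\sqrt v\,g)'$, the equation $2vg'+v'g=f-\bar f$ has a smooth periodic solution. Therefore $\int fG_j^2\,d\vartheta\to\bar f$.
\end{rema}

\subsection{Flatness}
As in \cite{HeZ12}, Corollary \ref{FLAT} follows by a change of parameter. If $r_t=t^kg+o(t^k)$, the family $\tilde r_t=r_{t^{1/k}}$ is symmetric and isospectral, and $\tilde r_t/t\to g$ in $C^1(\partial E)$. No other regularity in $t$ was used above, so $g=0$. \qed

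\end{document}
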